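# Conditional convex analysis on $\mathbb R^d$ without locality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conditional Fenchel–Moreau theorem of Cheridito, Kupper and Vogelpoth concerns functions on $(L^0)^d$ that are convex with respect to random coefficients, and hence local. We prove it for functions that are convex in the ordinary sense, under a condition on the set where the function is infinite. This condition holds for every local function and every finite-valued function. It is necessary and sufficient for a lower semicontinuous convex function to have the form $\varphi(s,X(\sigma_1s),\dots,X(\sigma_{n(s)}s))$, with $n(s)$ finite and $\varphi$ a convex normal integrand. This also extends Kwapień's theorem on operators on $L^0$ from linear to convex operators. No reference measure is needed on the domain.

## 1. Known results

Let $L^0$ be the ring of measurable functions on a $\sigma$-finite measure space. Cheridito, Kupper and Vogelpoth proved the following.

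**Theorem CKV** [2, Theorem 7.7]. *Let $f$ map $(L^0)^d$ into the $(-\infty,\infty]$-valued measurable functions. Suppose that:*

- *$f$ is $L^0$-convex, meaning that the convexity inequality holds for all measurable coefficients $0\le\lambda\le1$;*
- *$f(X)\le\liminf f(X_k)$ whenever $X_k\to X$ a.e.*

*Then*
$$f(X)=\operatorname*{ess\,sup}_{W\in(L^0)^d}\{\langle X,W\rangle-f^*(W)\},\qquad f^*(W)=\operatorname*{ess\,sup}_{X\in(L^0)^d}\{\langle X,W\rangle-f(X)\}.$$

They also show that finite $L^0$-convex functions are sequentially continuous and have subgradients [2, Theorems 7.2 and 7.4].

An $L^0$-convex function is *local*: $f(X)=f(X')$ on $\{X=X'\}$ [2, Lemma 4.3]. This excludes even the convex operator $f(X)(s)=\max(X(s),X(s+1))$. The strongest related results I know are these.

- Theorem CKV holds in general locally $L^0$-convex modules (Filipović–Kupper–Vogelpoth [5], Guo–Zhao–Zeng [7]). Avilés and Zapata [1] obtain such results by Boolean-valued transfer. These extensions retain $L^0$-convexity.
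- Jamneshan, Kupper and Zapata [8] represent local lower semicontinuous functions by normal integrands. Chill and Pliev [3] represent order continuous nonlinear operators that are assumed to be local along a given Boolean homomorphism.
- Drapeau, Jamneshan and Kupper [4] characterise Fenchel–Moreau duality for ordinary convex functions with values in the extended $L^0$. Their domain is a Banach space in a dual pair. This does not cover $(L^0)^d$, which has no nonzero continuous linear functional in the atomless case.
- Kwapień [9] proved that every continuous *linear* operator on $L^0[0,1]$ has the form $\sum_i W_i\cdot(X\circ\sigma_i)$, with finitely many nonzero terms at almost every point. Fremlin [6, §375] treats positive linear operators on $L^0$ of more general Boolean algebras.

For a finite continuous convex operator on $L^0[0,1]$, the Hahn–Banach–Kantorovich theorem provides linear subgradients, and Kwapień's theorem applies to each of them. However, the maps $\sigma_i$ so obtained depend on the subgradient. We show that one pointwise finite family works for the whole function. We assume only lower semicontinuity and allow the value $+\infty$.

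## 2. Setting and new results

Let $(\Omega,\mathcal F)$ be a measurable space and $\mathcal N\subset\mathcal F$ any $\sigma$-ideal. For example, $\mathcal N$ may consist of the null sets of a measure, the polar sets of an undominated family of measures, or $\emptyset$ alone. On $\Omega$, "a.e." refers to $\mathcal N$. Put
$$E=L^0(\Omega,\mathcal F,\mathcal N)^d.$$

Let $(S,\Sigma,\nu)$ be a nonzero $\sigma$-finite measure space. Passing to an equivalent measure, we assume $\nu(S)=1$. Sets and functions on $S$ are taken modulo null sets, and $\overline L$ denotes the measurable functions $S\to(-\infty,\infty]$. We write $\bigvee$ for essential unions. Essential unions and suprema are attained along countable subfamilies. The setting of [2] is the case $S=\Omega$ with the same null sets.

A function $f:E\to\overline L$ is **convex** if the convexity inequality holds for real $\lambda\in(0,1)$. It is **lsc** if $X_k\to X$ a.e. implies $f(X)\le\liminf f(X_k)$ a.e., as in [2]. A sequence $(Y_k)$ in $E$ is **disjoint** if the sets $\{Y_k\ne0\}$ are pairwise disjoint.

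**Definition.** The function $f$ is **tame at $X$** if, for every disjoint sequence $(Y_k)$,
$$\inf_k f(X+Y_k)<\infty\quad\text{a.e. on }\{f(X)<\infty\}.$$
It is **tame** if it is tame at every $X$.

Every finite-valued function is tame. So is every local function, since then $f(X+Y_k)=f(X)$ on $\{Y_k=0\}$.

### Evaluations

Let $B\in\Sigma$. Let $h$ be a Boolean $\sigma$-homomorphism from $\mathcal F/\mathcal N$ to the measure algebra of $B$, so that $h(\Omega)=B$. For each $X\in E$ there is a unique $\pi X\in L^0(B)^d$ with
$$\{\pi X\in U\}=h(\{X\in U\})\qquad(U\subset\mathbb R^d\text{ Borel}).$$
The map $\pi$ is linear, preserves a.e. convergence, and satisfies $\pi(1_AX)=1_{h(A)}\pi X$; see [6, §364]. We call it an **evaluation on $B$**. If $\Omega$ is standard Borel, then $\pi X=X\circ\sigma$ for a measurable map $\sigma:B\to\Omega$ that pulls $\mathcal N$ back to null sets.

A **finite sampling** $\Pi$ consists of a countable measurable partition of $S$ and, on each piece $B$, finitely many evaluations $\pi_1,\dots,\pi_n$. The number $n\ge0$ may depend on $B$. On $B$ we put $\Pi X=(\pi_1X,\dots,\pi_nX)$, and we give $\mathbb R^{dn}$ the norm $|z|=\max_i|z_i|$.

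Let $L^0_\Pi$ be the set of measurable $W$ with $W(s)\in\mathbb R^{dn(s)}$. A **convex integrand** is a $(-\infty,\infty]$-valued function $\varphi(s,z)$ that is jointly measurable on each $B\times\mathbb R^{dn}$, and convex and lower semicontinuous in $z$.

Let $\mathcal T$ be the space of real-linear maps $E\to L^0(\nu)$ that preserve a.e. convergence. It contains the maps $T_WX=\langle\Pi X,W\rangle$ for $W\in L^0_\Pi$. Define
$$f^*(T)=\operatorname*{ess\,sup}_{X\in E}\{TX-f(X)\},\qquad f^{**}(X)=\operatorname*{ess\,sup}_{T\in\mathcal T}\{TX-f^*(T)\}.$$

### Statements

**Theorem A (main theorem).** *For $f:E\to\overline L$ the following are equivalent.*

*(a) $f$ is convex, lsc and tame.*

*(b) There are a finite sampling $\Pi$ and a convex integrand $\varphi$ such that $f(X)=\varphi(\cdot,\Pi X)$ for all $X\in E$.*

*(c) There is a finite sampling $\Pi$ such that*
$$f(X)=\operatorname*{ess\,sup}_{W\in L^0_\Pi}\{\langle\Pi X,W\rangle-f^*(T_W)\}\qquad\text{for all }X\in E.$$

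*In particular, (a) implies $f=f^{**}$. If $f(X_0)<\infty$ a.e., it suffices in (a) to assume tameness at $X_0$.*

For local $f$, the proof uses only the identity evaluation, and (c) is the formula of Theorem CKV (Remark 4.2). The new implication is (a)⇒(b). Theorem CKV itself supplies the finite-dimensional step (b)⇒(c).

**Theorem B (finite convex operators).** *For a convex $f:E\to L^0(\nu)$ the following are equivalent.*

1. *$f$ is lsc.*
2. *$X_k\to X$ a.e. implies $f(X_k)\to f(X)$ in measure.*
3. *$X_k\to X$ a.e. implies $f(X_k)\to f(X)$ a.e.*
4. *$\operatorname{ess\,sup}_{|X|\le V}f(X)<\infty$ a.e. for every measurable $V:\Omega\to[0,\infty)$.*
5. *$f(X)=\varphi(\cdot,\Pi X)$ for a finite sampling $\Pi$ and a real-valued convex integrand $\varphi$.*

*Moreover, every $T\in\mathcal T$ equals $T_W$ for some $\Pi$ and some $W\in L^0_\Pi$.*

The last sentence is Kwapień's theorem in this setting. Condition 4 holds for every monotone $f$, so Theorem B classifies all finite monotone convex operators without any continuity assumption. It also holds for every finite $L^0$-convex $f$, since then $f(X)\le\max_{i,\pm}f(\pm dVe_i)$ for $|X|\le V$.

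**Theorem C (subgradients).** *Let $f$ satisfy the conditions of Theorem A, and let $f(X)<\infty$ a.e. There is $T\in\mathcal T$ with $f(X+Z)\ge f(X)+TZ$ for all $Z\in E$ if and only if*
$$f'(X;Z):=\lim_{m\to\infty}m\,[f(X+Z/m)-f(X)]>-\infty\quad\text{a.e., for every }Z\in E.$$
*For finite $f$ this always holds, and the supremum in (c) is attained for the sampling constructed below.*

We can also compute the biconjugate without assuming tameness. Write $\iota_C=0$ on $C$ and $\iota_C=\infty$ off $C$, and put
$$f_\Pi(X)=\sup_{l\in\mathbb N}\ \operatorname*{ess\,inf}_{X'\in E}\big(f(X')+\iota_{\{|\Pi X'-\Pi X|<1/l\}}\big).$$

**Theorem D (biconjugates).** *Let $f:E\to\overline L$ be convex. If $f^*(T_0)<\infty$ a.e. for some $T_0\in\mathcal T$, then*
$$f^{**}(X)=\operatorname*{ess\,sup}_\Pi f_\Pi(X)\qquad\text{for all }X\in E.$$
*Furthermore, $f=f^{**}$ if and only if such a $T_0$ exists and $f=\operatorname{ess\,sup}_\Pi f_\Pi$.*

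Section 6 gives two applications, and Section 7 shows that the hypotheses are needed.

## 3. Finite dependence

To treat Theorems A and B together, we use two weak semicontinuity conditions.

**(L1)** $f(X)\le\liminf_m f(X+Z/m)$ for all $X,Z\in E$.

**(L2)** If $X_k\to X$ a.e., then $\nu(f(X_k)\le c<f(X))\to0$ for every real $c$.

Both hold if $f$ is lsc. Both also hold if $f$ is finite, convex and satisfies condition 2 of Theorem B. In that case (L1) follows from
$$f(X+Z/m)\ge f(X)-[f(X-Z)-f(X)]/m.$$

**Proposition 3.1.** *Let $f:E\to\overline L$ be convex and satisfy (L1) and (L2). Suppose that $f(X_0)<\infty$ a.e. and that $f$ is tame at $X_0$. Then there is a finite sampling $\Pi$ such that, for all $X,X'\in E$,*
$$f(X)=f(X')\quad\text{a.e. on }\{\Pi X=\Pi X'\}.\tag{1}$$
*Moreover, for each piece $B$ and each $z\in\mathbb R^{dn}$ there is $Z_z\in E$ with $\Pi Z_z=z$ on $B$.*

We assume these hypotheses throughout this section.

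### Step 1. The set influenced by a perturbation

For $Y\in E$ put
$$R(Y)=\bigcup_{m\in\mathbb N}\{f(X_0+mY)>f(X_0)\},\qquad D(Y)=R(Y)\cup R(-Y).$$

**Lemma 3.2.** *Let $X,Y\in E$. Then $f(X+mY)\to\infty$ a.e. on $R(Y)$ as $m\to\infty$. For each real $t$, we have $f(X+tY)=f(X)$ a.e. off $D(Y)$.*

*Proof.* For $X'\in E$, $t>0$ and $m>t$, convexity gives
$$f\big(X'+tY+\tfrac tm(X-X')\big)\le(1-\tfrac tm)f(X')+\tfrac tm f(X+mY).$$
By (L1),
$$f(X'+tY)\le f(X')\quad\text{on }\{\liminf_m f(X+mY)<\infty\}.\tag{2}$$
Taking $X'=X_0$ and $t\in\mathbb N$ proves the first claim.

Now take $X=X_0$ in (2), for both $Y$ and $-Y$. Off $D(Y)$ this gives $f(X'+tY)\le f(X')$ for each $X'$ and each real $t$. Replacing $(X',t)$ by $(X'+tY,-t)$ gives equality. ∎

Lemma 3.2 and the definition of $R$ yield
$$D(Y)=\bigvee_{X\in E}\{f(X+Y)\ne f(X)\},\qquad D(aY+bZ)\subset D(Y)\cup D(Z)\quad(a,b\in\mathbb R).\tag{3}$$
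For $A\in\mathcal F$ define
$$H(A)=\bigvee\{D(Y):Y=1_AY\}.$$

**Lemma 3.3.** *The family defining $H(A)$ is directed upwards. The map $H$ vanishes on $\mathcal N$ and preserves countable unions.*

*Proof.* Let $Y,Z$ be supported in $A$. For $t\ne t'$, both $Y$ and $Z$ are linear combinations of $Y+tZ$ and $Y+t'Z$. By (3), the sets
$$\big(D(Y)\cup D(Z)\big)\setminus D(Y+tZ),\qquad t\in\mathbb R,$$
are pairwise disjoint modulo null sets. One of them is therefore null, which proves directedness.

Clearly $H$ is monotone and vanishes on $\mathcal N$. It preserves finite unions by (3).

Let $A_k\uparrow A$, $Y=1_AY$ and $X\in E$. Off $C=\bigcup_kH(A_k)$ we have $f(X+1_{A_k}Y)=f(X)$ for all $k$. Applying (L2) with all rational $c$ gives $f(X+Y)\le f(X)$ off $C$. Replacing $(X,Y)$ by $(X+Y,-Y)$ gives equality. Hence $D(Y)\subset C$, and $H(A)=C$. ∎

### Step 2. Infinitely many influences force an infinite value

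**Lemma 3.4.** *Let $(Y_k)$ be disjoint and let $B\subset\bigcap_kD(Y_k)$. Then there is $t\in\mathbb R^{\mathbb N}$ with $f(X_0+\sum_kt_kY_k)=\infty$ a.e. on $B$.*

*Proof.* Fix $c\in\mathbb N$ and put
$$G(t)=B\cap\Big\{f\Big(X_0+\sum_kt_kY_k\Big)\le c\Big\},\qquad u(t)=\nu(G(t)).$$
Give $\mathbb R^{\mathbb N}$ the product topology. If $t^j\to t$, the corresponding sums converge a.e. by disjointness. So (L2) gives
$$\nu(G(t^j)\setminus G(t))\to0.\tag{4}$$
In particular, $u$ is upper semicontinuous.

Let $O\subset\mathbb R^{\mathbb N}$ be nonempty and open, and let $t\in O$. For each $k$ choose a sign $\varepsilon_k$ with
$$\nu\big(G(t)\cap R(\varepsilon_kY_k)\big)\ge u(t)/2.$$
By Lemma 3.2 there is $m_k\in\mathbb N$ such that $t^k=t+\varepsilon_km_ke_k$ satisfies
$$\nu\big(G(t)\cap G(t^k)\big)\le u(t)/2+1/k.$$
Here $e_k$ is the $k$th unit sequence. However large the $m_k$ are, we have $t^k\to t$. By (4), $\limsup_ku(t^k)\le u(t)/2$.

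Thus $\inf_Ou\le u(t)/2$ for every $t\in O$, which forces $\inf_Ou=0$. So the sets $\{u<1/j\}$ are open and dense. By Baire's theorem, some $t$ lies in all of them, for all $j,c\in\mathbb N$. This $t$ has the required property. ∎

**Lemma 3.5.** *If $A_1,A_2,\dots\in\mathcal F$ are pairwise disjoint, then $\bigcap_kH(A_k)$ is null.*

*Proof.* Suppose the intersection has measure $\delta>0$. By directedness, choose $Y_k$ supported in $A_k$ with
$$\nu(H(A_k)\setminus D(Y_k))<2^{-k-1}\delta.$$
Then $B=\bigcap_kD(Y_k)$ has positive measure.

Split $\mathbb N$ into infinitely many infinite sets, and apply Lemma 3.4 to each of the corresponding subsequences. This gives a disjoint sequence $(Z_j)$ with $f(X_0+Z_j)=\infty$ on $B$ for every $j$. That contradicts tameness at $X_0$. ∎

### Step 3. Splitting $H$ into homomorphisms

This step is a version of the Boolean argument behind Kwapień's theorem; compare [6, §375] and [10]. We include a proof.

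For a finite measurable partition $P$ of $A\in\mathcal F$, put $\kappa_P=\sum_{C\in P}1_{H(C)}$. This function increases under refinement of $P$. Hence
$$\kappa(A)=\operatorname*{ess\,sup}_P\kappa_P$$
is the increasing limit of $\kappa_P$ along some sequence of partitions.

The map $\kappa$ is monotone, and $\kappa(A)\le\sum_{C\in P}\kappa(C)$. So the sets $I(A)=\{\kappa(A)=\infty\}$ satisfy $I(A)=\bigcup_{C\in P}I(C)$.

**Lemma 3.6.** *$\kappa(\Omega)<\infty$ a.e.*

*Proof.* Fix $A\in\mathcal F$ and $p\in(0,1)$. Choose a partition $P$ of $A$ with
$$\int_{I(A)}(1-p)^{\kappa_P}\,d\nu\le p.$$
Select each cell of $P$ independently with probability $p$, and let $U$ be the union of the selected cells.

For a.e. $s\in I(A)$, the probability that $s\notin H(U)$ is $(1-p)^{\kappa_P(s)}$. The probability that $s\notin I(A\setminus U)$ is at most $p$, because $s\in I(C)$ for some cell $C$. Averaging, we find $U\subset A$ with
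$$\nu\Big(I(A)\setminus\big(H(U)\cap I(A\setminus U)\big)\Big)\le2p.$$

Fix $\delta\in(0,1)$. Apply this recursively with $A=\Omega\setminus(U_1\cup\dots\cup U_{k-1})$ and $p=2^{-k-1}\delta$. We obtain disjoint sets $U_k$ with
$$\nu\Big(I(\Omega)\setminus\bigcap_kH(U_k)\Big)\le\delta.$$
By Lemma 3.5, $\nu(I(\Omega))\le\delta$. As $\delta$ is arbitrary, the lemma follows. ∎

*Proof of Proposition 3.1.* Choose partitions $P_j$ of $\Omega$ with $\kappa_{P_j}\uparrow\kappa(\Omega)$. These functions are integer-valued with a finite limit, so equality holds eventually at a.e. $s$.

Partition $S$ according to two data: the first $j$ with $\kappa_{P_j}(s)=\kappa(\Omega)(s)$, and the list $A_1,\dots,A_n$ of those cells $C\in P_j$ for which $s\in H(C)$. There are countably many pieces. On a piece $B$ of positive measure put
$$h_i(A)=B\cap H(A\cap A_i).$$

The sets $h_i(A)$ and $h_i(\Omega\setminus A)$ cover $B$. Their intersection is null, because on it, splitting $A_i$ by $A$ would raise $\kappa_{P_j}$ above $\kappa(\Omega)$. Together with Lemma 3.3, this shows that $h_i$ is a $\sigma$-homomorphism. Moreover,
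$$B\cap H(A)=\bigcup_{i\le n}h_i(A).\tag{5}$$

Let $\Pi$ consist of the associated evaluations. By (3) and (5),
$$\{f(X)\ne f(X')\}\subset H(\{X\ne X'\})=\{\Pi X\ne\Pi X'\},$$
which is (1). Finally, the $A_i$ are disjoint and $h_i(A_i)=B$. So $Z_z=\sum_iz_i1_{A_i}$ satisfies $\Pi Z_z=z$ on $B$. ∎

**Remark 3.7.** The number of evaluations used is $\kappa(\Omega)$, and this is minimal almost everywhere. Indeed, if homomorphisms $h'_1,\dots,h'_{n'}$ also give (1) on some set, then $H(A)\subset\bigcup_ih'_i(A)$ on that set. Hence $\kappa_P\le n'$ there for every $P$.

## 4. Proof of Theorem A

We first construct a candidate integrand. The construction is related to the lower semicontinuous extension in [4].

**Lemma 4.1.** *Let $f:E\to\overline L$ be convex and let $\Pi$ be any finite sampling. There is a countable set $\{X_j\}\subset E$, closed under rational convex combinations, such that*
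$$\varphi(s,z)=\sup_l\ \inf\{f(X_j)(s):|\Pi X_j(s)-z|<1/l\}\in[-\infty,\infty]\tag{6}$$
*has the following properties. It is jointly measurable. For a.e. $s$ it is convex and lower semicontinuous in $z$. For every $X\in E$,*
$$\varphi(\cdot,\Pi X)=f_\Pi(X)\le f(X).$$

*Proof.* Consider a piece $B$, an open ball $U\subset\mathbb R^{dn}$ with rational centre and radius, and $q\in\mathbb Q$. Choose countably many $X$ that attain
$$\bigvee_{X\in E}\big(B\cap\{\Pi X\in U,\ f(X)<q\}\big).$$
Collect these elements over all $(B,U,q)$, and close the collection under rational convex combinations. Call the result $\{X_j\}$, and fix representatives of $\Pi X_j$ and $f(X_j)$.

Joint measurability is clear from (6). The epigraph of $\varphi(s,\cdot)$ is the closure of
$$\{(\Pi X_j(s),r):j\in\mathbb N,\ r\in\mathbb R,\ r\ge f(X_j)(s)\}.$$
Outside one null set, this set is closed under rational convex combinations. Its closure is therefore convex.

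Clearly $f_\Pi(X)\le\varphi(\cdot,\Pi X)$ and $f_\Pi(X)\le f(X)$. For the remaining inequality, fix $X'\in E$, $l\in\mathbb N$ and $q\in\mathbb Q$. Suppose that $|\Pi X'(s)-\Pi X(s)|<1/l$ and $f(X')(s)<q$. Some rational ball $U$ contains $\Pi X'(s)$ and lies in the open ball of radius $1/l$ about $\Pi X(s)$. For a.e. such $s$, our choice of the $X_j$ gives a $j$ with $\Pi X_j(s)\in U$ and $f(X_j)(s)<q$. Hence $\varphi(\cdot,\Pi X)\le f_\Pi(X)$. ∎

**(a)⇒(b).** The hypotheses are preserved when the values of $f$ are restricted to a measurable subset of $S$. The conclusion can be assembled over a countable partition of $S$.

Countably many sets $\{f(X)<\infty\}$ attain the essential union of all such sets. Off this union $f\equiv\infty$, and there we take $n=0$ and $\varphi=\infty$. We may therefore assume that $f(X_0)<\infty$ a.e. for some $X_0$. From now on, only tameness at $X_0$ is used.

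Take $\Pi$ from Proposition 3.1 and $\varphi$ from Lemma 4.1. We show that $f(X)\le\varphi(\cdot,\Pi X)$.

Fix $X\in E$ and $q\in\mathbb Q$, and put $C=\{\varphi(\cdot,\Pi X)<q\}$. For each $l$, the sets
$$C_{l,j}=\{|\Pi X_j-\Pi X|<1/l,\ f(X_j)<q\},\qquad j\in\mathbb N,$$
cover $C$. Choose $J_l\ge1$ with $\nu(C\setminus\bigcup_{j\le J_l}C_{l,j})\le2^{-l}$, and put
$$Z_{l,j}=X+1_{\{|X_j-X|<1/l\}}(X_j-X).$$
On $C_{l,j}$ we have $\Pi Z_{l,j}=\Pi X_j$. By (1), $f(Z_{l,j})=f(X_j)<q$ there.

List the $Z_{l,j}$ with $j\le J_l$ as a single sequence, in order of increasing $l$. This sequence converges uniformly to $X$. By the Borel–Cantelli lemma, at a.e. point of $C$ infinitely many of its terms have $f$-value below $q$. Since $f$ is lsc, $f(X)\le q$ on $C$. As $q$ is arbitrary, $f(X)=\varphi(\cdot,\Pi X)$.

For a.e. $s$, the function $\varphi(s,\cdot)$ is finite at $\Pi X_0(s)$. A lower semicontinuous convex function with a finite value never equals $-\infty$ [11, Corollary 7.2.1]. After modification on a null set, $\varphi$ is therefore a convex integrand.

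**(b)⇒(c).** Work on one piece $B$. The case $n=0$ is trivial. Otherwise, $\Phi(Z)=\varphi(\cdot,Z)$ satisfies the hypotheses of Theorem CKV on $L^0(B)^{dn}$, and $f^*(T_W)\le\Phi^*(W)$. Hence
$$f(X)=\operatorname*{ess\,sup}_W\{\langle\Pi X,W\rangle-\Phi^*(W)\}\le\operatorname*{ess\,sup}_W\{\langle\Pi X,W\rangle-f^*(T_W)\}\le f^{**}(X)\le f(X).$$

**(c)⇒(a).** An essential supremum of affine maps that preserve a.e. convergence is convex and lsc, also when their constant terms may be infinite. Moreover, (c) implies (1).

If $(Y_k)$ is disjoint, then for each $i$ the sets $\{\pi_iY_k\ne0\}$ are pairwise disjoint. So at a.e. $s$ we have $\Pi Y_k(s)=0$ for all but at most $n(s)$ indices $k$. For those $k$ with $\Pi Y_k(s)=0$, (1) gives $f(X+Y_k)(s)=f(X)(s)$. Thus $f$ is tame. ∎

**Remark 4.2.** Suppose that $S=\Omega$ and that $f$ is local. Then $H(A)\subset A$, so $h_i(A)\subset B\cap A\cap A_i$. Taking $A=\Omega$ shows that $n\le1$. If $n=1$, comparing $A$ with its complement gives $h_1(A)=B\cap A$. So $\pi_1X=X$ on $B$, and (c) is the formula of Theorem CKV.

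## 5. Proofs of Theorems B, C and D

### Proof of Theorem B

Finite convex functions on $\mathbb R^{dn}$ are continuous, so 5⇒3. Condition 3 implies 1 and 2. Also 5⇒4, because $|X|\le V$ implies $|\pi_iX|\le\pi_iV$, and $\varphi(s,\cdot)$ is bounded on bounded sets.

**4⇒3.** Let $\Delta_k\to0$ a.e. and let $\varepsilon\in(0,\frac12)$. The sets $A_k=\{\sup_{j\ge k}|\Delta_j|>\varepsilon\}$ decrease to a set in $\mathcal N$. Therefore
$$V=\sup_j|\Delta_j|\cdot\sum_k1_{A_k}$$
is finite a.e. Splitting $\Delta_k$ along $A_k$, write $\Delta_k=\varepsilon U_k+V_k/k$ with $|U_k|\le1$ and $|V_k|\le V$.

By condition 4, choose finite bounds $M$ for $f(X+U)$ over $|U|\le1$, and $M_\varepsilon$ for $f(X+U)$ over $|U|\le V$. For $k\ge2$,
$$f(X\pm\Delta_k)\le(1-\varepsilon-1/k)f(X)+\varepsilon M+M_\varepsilon/k.$$
Letting $k\to\infty$ and then $\varepsilon\to0$ along a sequence gives $\limsup_kf(X\pm\Delta_k)\le f(X)$. Since $2f(X)\le f(X+\Delta_k)+f(X-\Delta_k)$, condition 3 follows.

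**1⇒5.** The function $f$ is tame, so the proof of Theorem A applies. For a.e. $s$, the value $\varphi(s,z)=f(Z_z)(s)$ is finite at every rational $z$. By convexity, $\varphi(s,\cdot)$ is finite everywhere.

**2⇒5.** Apply Proposition 3.1. On each piece define $\varphi(s,z)=f(Z_z)(s)$ for $z\in\mathbb Q^{dn}$. Since $z\mapsto Z_z$ is linear, for a.e. $s$ this function is finite and satisfies the convexity inequality with rational coefficients.

It is bounded above on each rational cube by its values at the vertices. The usual convexity estimate, in the maximum norm, shows that it is Lipschitz on bounded sets. Hence it extends continuously to a real-valued convex integrand.

If $X$ takes finitely many rational values, so does $\Pi X$ on each piece. Applying (1) on the sets $\{\Pi X=z\}$ gives $f(X)=\varphi(\cdot,\Pi X)$. Every $X\in E$ is a pointwise limit of such functions, so condition 2 extends the identity to $E$.

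Finally, if $f=T\in\mathcal T$, then $\varphi(s,\cdot)$ is continuous and additive on $\mathbb Q^{dn}$ for a.e. $s$. It is therefore linear, and $T=T_W$. ∎

### Proof of Theorem C

If $T$ is a subgradient, then $f'(X;Z)\ge TZ>-\infty$.

For the converse, take $\Pi$, $\{X_j\}$ and $\varphi$ from the proof of Theorem A. Fix $s$ outside a suitable null set, and write
$$x=\Pi X(s),\qquad z_j=\Pi X_j(s),\qquad\psi=\varphi(s,\cdot).$$
Then $\psi(x)$ is finite, and for every $j$,
$$\psi'(x;z_j-x)=f'(X;X_j-X)(s)>-\infty.\tag{7}$$

The set $Q=\{z_j:f(X_j)(s)<\infty\}$ is dense in $\operatorname{dom}\psi$ and closed under rational convex combinations. Choose from $Q$ an affine basis of its affine hull. The barycentre of this basis is some $z_j$, and it lies in the relative interior of $\operatorname{dom}\psi$.

By [11, Theorem 23.3], if $\partial\psi(x)$ is empty, then $\psi'(x;z-x)=-\infty$ for every $z$ in that relative interior. By (7), $\partial\psi(x)$ is therefore nonempty. By (6),
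$$\partial\psi(x)=\{w:\langle z_j-x,w\rangle\le f(X_j)(s)-f(X)(s)\text{ for all }j\}.$$
These sets have a measurable graph. The von Neumann–Aumann selection theorem gives $W\in L^0_\Pi$ with $W(s)\in\partial\psi(x)$ for a.e. $s$. Then $T_W$ is a subgradient of $f$ at $X$, and $W$ attains the supremum in (c).

For finite $f$ the criterion holds because $f'(X;Z)\ge f(X)-f(X-Z)$. ∎

### Proof of Theorem D

Let $T\in\mathcal T$. By Theorem B, $T=T_W$ for some sampling $\Pi$. On $\{|\Pi X'-\Pi X|<1/l\}$ we have
$$f(X')\ge TX'-f^*(T)\ge TX-f^*(T)-\frac1l\sum_i|W_i|.$$
So $f_\Pi(X)\ge TX-f^*(T)$. This proves $f^{**}\le\operatorname{ess\,sup}_\Pi f_\Pi$.

Conversely, let $\Pi$ be given. Refine its partition and adjoin the evaluations that represent $T_0$. This can only increase $f_\Pi$, and now $T_0=T_{W_0}$ with $W_0\in L^0_\Pi$. For a.e. $s$, the function (6) satisfies
$$\varphi(s,z)\ge\langle z,W_0(s)\rangle-f^*(T_0)(s)>-\infty\qquad\text{for all }z.$$
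By Lemma 4.1, $f_\Pi$ satisfies condition (b) of Theorem A. Since $f_\Pi\le f$, we get $f_\Pi=(f_\Pi)^{**}\le f^{**}$.

Finally, suppose that $f=f^{**}$. Since $f>-\infty$, the sets $\{f^*(T)<\infty\}$ have essential union $S$. Pasting countably many such $T$ along a partition of $S$ gives $T_0$. ∎

## 6. Two applications

**Corollary 6.1.** *Let $\Omega=S=\mathbb R^m$ with Lebesgue measure. Suppose that $f$ satisfies the conditions of Theorem B and commutes with translations. Then there are $t_1,\dots,t_n\in\mathbb R^m$ and a convex $\psi:\mathbb R^{dn}\to\mathbb R$ such that*
$$f(X)(s)=\psi\big(X(s+t_1),\dots,X(s+t_n)\big)\quad\text{a.e., for every }X.$$

*Proof.* Write $\pi_iX=X\circ\sigma_i$ for the evaluations of Proposition 3.1. The points $\sigma_i(s)\in A_i$ are distinct. Let $M(s)$ be the finite set they form. By (5), $H(A)=\{s:M(s)\cap A\ne\emptyset\}$.

By (3), $H$ commutes with translations. Testing on rational balls gives $M(s+t)=M(s)+t$ a.e., for each $t$. By Fubini's theorem, $M(s)-s$ is a.e. equal to a fixed set $\{t_1,\dots,t_n\}$. After reordering the arguments,
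$$f(X)(s)=\varphi\big(s,X(s+t_1),\dots,X(s+t_n)\big).$$

Fix $z$, $t$, and a ball $U$ whose diameter is smaller than all $|t_i-t_j|$ with $i\ne j$. Choose $X$ equal to $z_i$ on $U+t+t_i$. The identity $f(X(\cdot+t))(s)=f(X)(s+t)$ gives $\varphi(s,z)=\varphi(s+t,z)$ for a.e. $s\in U$. So $\varphi(\cdot,z)$ is a.e. constant for each rational $z$. Continuity in $z$ completes the proof. ∎

**Corollary 6.2.** *Let $f:E\to L^0(\nu)$ preserve a.e. convergence and be quasiconvex, meaning that $f(\lambda X+(1-\lambda)X')\le\max(f(X),f(X'))$ for real $\lambda\in(0,1)$. Then there are finite samplings $\Pi_q$ and closed convex sets $K_q(s)$ with measurable graphs, indexed by $q\in\mathbb Q$, such that*
$$f(X)(s)=\inf\{q\in\mathbb Q:\Pi_qX(s)\in K_q(s)\}\quad\text{a.e., for every }X.$$

*Proof.* The function $g_q(X)=\iota_{\{f(X)\le q\}}$ is convex and lsc. Disjoint sequences tend to $0$ a.e. Hence the restriction of $g_q$ to $\{f(X_0)<q\}$ is finite at $X_0$ and tame at $X_0$.

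Countably many sets $\{f(X_0)<q\}$ cover $S_q=\{\operatorname{ess\,inf}f<q\}$. By Theorem A, $g_q(X)=\varphi_q(\cdot,\Pi_qX)$ on $S_q$. Put $K_q(s)=\{\varphi_q(s,\cdot)\le0\}$ on $S_q$, and $K_q(s)=\emptyset$ elsewhere. Then $\Pi_qX\in K_q$ exactly where $q\ge f(X)$ and $q>\operatorname{ess\,inf}f$. The infimum of these $q$ is $f(X)$. ∎

## 7. Sharpness

In these examples $d=1$.

**Tameness cannot be omitted, even for the identity $f=f^{**}$.** On $\Omega=S=[0,1]$ with Lebesgue measure, let $f(X)=\int_0^1|X|$. This function is convex, and it is lsc by Fatou's lemma.

Given $\Pi$, cut $\Omega$ into $k$ equal intervals. For a.e. $s$ there is a union $A$ of at most $n(s)$ of them with $\Pi1_A(s)=\Pi1(s)$. Hence $f_\Pi(1)\le n/k$ for every $k$. Theorem D gives $f^{**}(1)=0$, whereas $f(1)=1$.

**The identity $f=f^{**}$ does not imply tameness.** On the circle $\mathbb R/\mathbb Z$, the function
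$$f(X)=\|X\|_\infty=\sup_{q\in\mathbb Q}|X(\cdot+q)|$$
equals its biconjugate. It is not tame, as a disjoint sequence of unbounded functions shows. Thus Theorem A characterises duality over one finite sampling, while Theorem D characterises duality over all of them.

**Convexity cannot be weakened to quasiconvexity in Theorem B.** On $\Omega=S=\mathbb R$, let
$$f(X)(s)=\sup_k\min\big(1/k,\,|X(s+1/k)|\big).$$
This function is quasiconvex and preserves a.e. convergence.

If (1) held, then for a.e. $s$, among any $n(s)+1$ disjoint rational intervals $A$, one would satisfy $f(1_A)(s)=0$. Small intervals around the points $s+1/k$, $k\le n(s)+1$, contradict this.

**The measure on $S$ cannot be replaced by an arbitrary $\sigma$-ideal.** Let $\Omega$ be the Cantor set, and let $S$ be the space of its nonempty compact subsets. Equip both with the ideal of meagre Borel sets.

A Borel function $X$ on $\Omega$ has a continuous restriction to some dense $G_\delta$ set $G$. The set $\{K\in S:K\subset G\}$ is comeagre. So $f(X)(K)=\max_KX$ is well defined modulo meagre sets. It is finite, monotone, convex and lsc.

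Suppose that (1) held with $n$ evaluations on a nonmeagre Borel set $B$. Then $B$ is comeagre in some nonempty open set. That set has a nonempty open subset $O$ whose members all meet $n+1$ fixed disjoint clopen sets $A_j$. On $O$ we have $f(1_{A_j})=1$ for every $j$. But at almost every point of $B$, some $\Pi1_{A_j}$ vanishes, and (1) then gives $f(1_{A_j})=0$. This is a contradiction.

So Theorem A fails over a complete Boolean algebra of values. In particular, it does not follow from a transfer principle valid for all complete Boolean algebras.
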